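\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\fN}{\mathsf{N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
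\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\singsupp}{sing\,supp}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\CZ}{CZ}

\title{The Gutzwiller Trace Formula for Dirac Operators on a\\
Stationary Spacetime: a Proof by Stationary Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Islam's trace formula for a Dirac-type operator
on a spatially compact globally hyperbolic stationary spacetime. It covers
the discreteness of the spectrum, the location of the singularities of the
trace, the full expansions at time zero and at non-degenerate periods, and
the Weyl law with sharp remainder. The smoothed time evolution is factorised
into short steps, so that its trace becomes an ordinary integral with a real
phase and a compactly supported amplitude. The Poincar\'e map and the
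Conley-Zehnder index then arise as the determinant and the signature of one
explicit quadratic form. No Feynman parametrix, calculus of Fourier integral
operators, Maslov bundle or metaplectic representation is needed. The
computation also fixes the normalisation of the leading coefficients.
\end{abstract}

\section{Introduction}

Kac's question about drums~\cite{Kac} has a relativistic counterpart:
\begin{center}
\emph{What do the frequencies of a Dirac field know about rays of light?}
\end{center}
Islam~\cite{IslamThesis,Islam} answered it on stationary spacetimes by a
trace formula. We show that this formula follows from geometric optics for
short times and the method of stationary phase.

\subsection{A prelude}

On the cylinder $\R\times(\R/2\pi\Z)$ with metric $\rd t^2-\rd x^2$, fix
$\alpha\in\R$ and consider
\[
D=\begin{pmatrix}0&-\ri\partial_t+(-\ri\partial_x+\alpha)\\
-\ri\partial_t-(-\ri\partial_x+\alpha)&0\end{pmatrix}.
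\]
On $\ker D$ the operator $L=-\ri\partial_t$ has the eigenvalues
$\pm(k+\alpha)$, $k\in\Z$, and Poisson summation gives
\begin{equation}\label{eq:circle}
\Tr\re^{-\ri tL}
=\sum_{T\in2\pi\Z}2\pi\,(\re^{-\ri\alpha T}+\re^{\ri\alpha T})\,\delta(t-T).
\end{equation}
The singularities sit at the times after which a ray of light returns to its
place. Each of the two rays contributes its primitive period times its
holonomy. In higher dimensions the neighbouring rays contribute as well,
through a determinant and an index.

\subsection{Primary results}\label{sec:results}

Let $(M,g)$ be a connected, oriented and time-oriented globally hyperbolic
spacetime of dimension $d=n+1\ge2$ and signature $(+,-,\dots,-)$, with a
compact spacelike Cauchy hypersurface $\Sigma$. Let $Z$ be a complete
future-directed timelike Killing field with flow $\Xi_t$. Let $D$ be a
Dirac-type operator on a complex vector bundle $E\to M$. Thus the principal
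symbol $c$ of $D$, defined by $c(\rd f)=\ri[D,f]$, satisfies
$c(\xi)^2=g^{-1}(\xi,\xi)$.

\begin{assumption}\label{asp}
The flow $\Xi_t$ is lifted to a flow $\hat\Xi_t$ of automorphisms of $E$, and:
\begin{itemize}
\item[(a)] $D$ is symmetric for a $\hat\Xi_t$-invariant sesquilinear form
$(\cdot|\cdot)$ on $E$;
\item[(b)] $\langle\cdot|\cdot\rangle:=(c(\zeta)\cdot|\cdot)$ is hermitian
and positive definite, where $\zeta$ is the future unit conormal of $\Sigma$;
\item[(c)] $D$ commutes with the induced action $\Xi_t^*$ on sections.
\end{itemize}
\end{assumption}

These are the hypotheses of~\cite{IslamThesis}, except that any lift is
allowed. They are in force throughout. Let $\mathcal H$ be the completion of
the space of smooth solutions of $Du=0$ in the norm
$(\int_\Sigma\langle u|u\rangle\,\rd\mathrm{vol}_\Sigma)^{1/2}$. Put
$L:=-\ri\partial_t|_{t=0}\Xi_t^*$ and $U_t:=\Xi_{-t}^*=\re^{-\ri tL}$.

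\begin{theorem}\label{thm:spectrum}
$L$ is essentially selfadjoint in $\mathcal H$. Its spectrum consists of real
eigenvalues $\lambda_l$ of finite multiplicity with smooth eigensections.
They grow polynomially and accumulate precisely at $+\infty$ and $-\infty$.
\end{theorem}

The classical phase space is the symplectic cone $\cN$ of future-directed
affinely parametrised lightlike geodesics, modulo translation of the
parameter. The flow $\Xi_t$ induces on $\cN$ the Hamiltonian flow $\Phi_t$ of
$H:=\xi(Z)>0$, where $\xi$ is the covector dual to the velocity. We write
$\cN_1:=\{H=1\}$ and $\cP:=\{T>0\mid\Phi_T\text{ has a fixed point}\}$.

\begin{proposition}\label{prop:poisson}
$\Tr U_t:=\sum_l\re^{-\ri t\lambda_l}$ is a tempered distribution, and
$\singsupp\Tr U_t\subset\{0\}\cup\cP\cup(-\cP)$.
\end{proposition}

Put $\mu_k(t):=\int_1^\infty\re^{-\ri t\tau}\tau^{k-1}\,\rd\tau$. In the
expansions below, $\sim$ means that the remainder is as differentiable as we
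please once enough terms have been subtracted.

\begin{theorem}\label{thm:zero}
Near $t=0$,
\[
\Tr U_t\sim\sum_\pm\sum_{k\ge0}A_k^\pm\,\mu_{d-1-k}(\pm t),\qquad
A_0^\pm=\frac{\rk E}{2}\,(d-1)\,\frac{\vol(\cN_{H\le1})}{(2\pi)^{d-1}}.
\]
Moreover, $\Tr U_t$ is a Lagrangian distribution of class
$I^{d-7/4}(\R,\{T\}\times(\R\setminus0))$ near $T=0$ and near every $T\in\cP$
for which the fixed point set of $\Phi_T$ in $\cN_1$ is clean.
\end{theorem}

Here \emph{clean} means that the components of this set are submanifolds with
tangent spaces $\ker(I-\rd\Phi_T)\cap\mathrm T\cN_1$.

\begin{corollary}[Weyl law]\label{cor:weyl}
The functions $\fN^\pm(\lambda):=\#\{l\mid0\le\pm\lambda_l\le\lambda\}$ satisfy
\[
\fN^\pm(\lambda)=\frac{\rk E}{2}\,\vol(\cN_{H\le1})
\Big(\frac{\lambda}{2\pi}\Big)^{d-1}+O(\lambda^{d-2}),\qquad\lambda\to\infty.
\]
\end{corollary}

Let $\gamma\subset\cN_1$ be an orbit of period $T$ and primitive period
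$T_\gamma^\#$. It is \emph{non-degenerate} if its linearised Poincar\'e map
$P_\gamma$ for the time $T$ does not have the eigenvalue $1$. Its Maslov
index $\km(\gamma)$ is the Conley-Zehnder index of the transverse linearised
flow, in a frame adapted to the cotangent fibres (see~\eqref{eq:maslov}).

Let $\nabla$ be the Weitzenb\"ock connection of $D^2$. Take a geodesic
belonging to $\gamma$ and a point $o$ on it, with covector $\xi$. The point
$\Xi_{-T}(o)$ lies on the same geodesic. Parallel transport from $o$ to
$\Xi_{-T}(o)$, followed by $\hat\Xi_T$, is the \emph{holonomy}
$\cT_\gamma:E_o\to E_o$. It preserves $\ker c(\xi)$ by
Lemma~\ref{lem:parallel}.

\begin{theorem}\label{thm:T}
Let $T\in\cP$ and suppose that the fixed point set of $\Phi_T$ in $\cN_1$
consists of finitely many non-degenerate orbits $\gamma$. Then, near $t=T$,
\begin{gather*}
\Tr U_t\sim\sum_\gamma\sum_\pm\sum_{k\ge0}
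A^\pm_{\gamma,k}\,\mu_{1-k}\big(\pm(t-T)\big),\\
A^\pm_{\gamma,0}=\frac{T_\gamma^\#}{2\pi}\,
\frac{\re^{\mp\ri\pi\km(\gamma)/2}}{\sqrt{|\det(I-P_\gamma)|}}\,
\tr\big(\cT_\gamma|_{\ker c(\xi)}\big).
\end{gather*}
\end{theorem}

\begin{remark}\label{rem:compare}
These are the results of~\cite[Sec.~4.3.2]{IslamThesis}
and~\cite[Sec.~1.1]{Islam}. The formulae printed there have to be amended in
the following respects.
\begin{itemize}
\item[(i)] Their coefficients contain $\rk E\cdot g^{-1}(\xi,\zeta)$ and
$\tr(c(\xi)\cT_\gamma c(\zeta))$, with the scale of the lightlike covector
$\xi$ unspecified. The right scale is $2g^{-1}(\xi,\zeta)=1$. By
Lemma~\ref{lem:parallel} the two quantities are then $\rk E/2$ and
$\tr(\cT_\gamma|_{\ker c(\xi)})$. The first is not to be integrated over
$\Sigma$, since that integration is part of $\vol(\cN_{H\le1})$.
\item[(ii)] Only positive periods and the terms with the sign $+$ are
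displayed there. These terms make up the singularity of
$\sum_{\lambda_l\ge0}\re^{-\ri t\lambda_l}$. The others are present already
in~\eqref{eq:circle}.
\item[(iii)] The factor $(\tau/2\pi)^{d-2}$ printed in the contribution of a
non-degenerate orbit must be dropped, as in the scalar case~\cite{DG,SZ}.
\item[(iv)] Membership of $I^{d-7/4}$ is stated there with no condition on
$T$, but the argument requires a clean composition. We assume cleanness too,
and make no claim about the form of the singularity at other periods.
\end{itemize}
\end{remark}

\subsection{Proof strategy and novelty}

The proof in~\cite{IslamThesis} describes $U_t$ for all times. It
microlocalises normally hyperbolic operators on bundles, constructs Feynman
parametrices, computes the symbol of the causal propagator, and passes this
symbol through several clean compositions of Fourier integral operators. We
replace these steps by three observations.

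\emph{Short times suffice.} A cutoff equal to $1$ near $T$ can be taken to be
a convolution of $J$ cutoffs supported near $T/J$. The smoothed evolution is
then a product of $J$ smoothing operators, each an integral over a compact
set. The case $J=1$ gives the expansion at zero, and large $J$ gives the rest.

\emph{The system need not be diagonalised.} We solve the equation of $D^2$,
whose principal part is scalar, and apply $D$. Because $[D^2,D]=0$, Clifford
multiplication by $\xi$ is parallel along geodesics. The short-time amplitudes
therefore multiply up to the holonomy.

\emph{The Hessian splits.} In coordinates adapted to an orbit, the Hessian of
the phase is a sum of hyperbolic planes and a discrete action. The determinant
and the signature of the latter are found by linear algebra.

The individual tools are classical; Section~\ref{sec:literature} says where
they come from.

\subsection{Organisation and conventions}

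Section~\ref{sec:dirac} collects the geometry and Section~\ref{sec:trace}
writes the trace as an integral. Sections~\ref{sec:proof} and~\ref{sec:weyl}
evaluate it. The linear algebra is in Appendix~\ref{app}.

We put $\hat\chi(\lambda):=\int\re^{-\ri t\lambda}\chi(t)\,\rd t$ and write
$\pi$ for the projection of $\mathrm T^*\Sigma$. Besides elliptic theory on a
closed manifold, local Hamilton-Jacobi theory and Borel summation, the only
analytic input is \emph{stationary phase}~\cite[Thms.~7.7.1, 7.7.5,
7.7.6]{Hoermander}. Let $\Psi$ be real and smooth, and let
$a\in C_{\mathrm c}^\infty(\R^k)$. If $\Psi$ has no critical point in
$\supp a$, then $\int\re^{\ri\lambda\Psi}a=O(|\lambda|^{-\infty})$. If it has
only one, $X$, and this is non-degenerate, then as $\lambda\to\pm\infty$
\begin{equation}\label{eq:sp}
\int\re^{\ri\lambda\Psi}a\sim\Big(\frac{2\pi}{|\lambda|}\Big)^{k/2}
\frac{\re^{\ri\lambda\Psi(X)\pm\frac{\ri\pi}4\sgn\Psi''(X)}}
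{\sqrt{|\det\Psi''(X)|}}
\Big(a(X)+\sum_{j\ge1}C_j^\pm|\lambda|^{-j}\Big).
\end{equation}
Both statements hold locally uniformly in smooth parameters.

\section{Dirac operator on a stationary spacetime}\label{sec:dirac}

\subsection{Spectral theory of $L$ on $\ker D$}\label{sec:spectral}

Every orbit of $Z$ is an inextendible timelike curve, so it meets $\Sigma$
once and transversally. We use $\Xi_t$ and $\hat\Xi_t$ to identify $M$ with
$\R\times\Sigma$ and $E$ with the pullback of $E|_\Sigma$. Then
$Z=\partial_t$, and $g$, $D$ and $(\cdot|\cdot)$ do not depend on $t$. The
covector $\rd t$ is timelike, so $c(\rd t)$ is invertible and
\begin{equation}\label{eq:DL}
D=c(\rd t)(-\ri\partial_t-L_\Sigma)
\end{equation}
for a first-order differential operator $L_\Sigma$ on $\Sigma$.

We regard $\eta\in\mathrm T^*\Sigma$ as a covector on $M$ with $\eta(Z)=0$.
If $\eta\ne0$ it is spacelike. Hence the symbol $-c(\rd t)^{-1}c(\eta)$ of
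$L_\Sigma$ is invertible, and $L_\Sigma$ is elliptic. By
Assumption~\ref{asp}(a), $c(\rd t)$ is symmetric for $(\cdot|\cdot)$, and
\[
(c(\rd t)u|u')\,\rd\mathrm{vol}_g
=\langle u|u'\rangle\,\rd t\,\rd\mathrm{vol}_\Sigma .
\]
So the symmetry of $D$ says that $-\ri\partial_t-L_\Sigma$, and hence
$L_\Sigma$, is symmetric for $\langle\cdot|\cdot\rangle$.

Thus $L_\Sigma$ is essentially selfadjoint in $L^2(\Sigma;E)$, with compact
resolvent and smooth eigensections. The group $\re^{\ri tL_\Sigma}$ acts
smoothly on $C^\infty(\Sigma;E)=\bigcap_k\operatorname{dom}L_\Sigma^k$.
By~\eqref{eq:DL} the smooth solutions of $Du=0$ are the sections
$u(t)=\re^{\ri tL_\Sigma}u(0)$. Restriction to $\Sigma$ therefore identifies
$\mathcal H$ with $L^2(\Sigma;E)$ and $L$ with $L_\Sigma$, and we drop the
subscript.

By Sobolev embedding $(L+\ri)^{-n}$ is Hilbert-Schmidt, so
$\sum_l(1+\lambda_l^2)^{-n}<\infty$. This shows that $\Tr U_t$ is tempered.
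It also proves Theorem~\ref{thm:spectrum}, except for the rate of growth and
the accumulation at both ends, which will follow from
Corollary~\ref{cor:weyl}.

\subsection{Classical dynamics}

For $z=(x,\eta)\in\mathrm T^*\Sigma\setminus0$, the quadratic polynomial
$\tau\mapsto g^{-1}(\tau\rd t+\eta,\tau\rd t+\eta)$ has a positive leading
coefficient and is negative at $0$. Call its positive root $H(x,\eta)$. The
other root is $-H(x,-\eta)$. The function $H$ is smooth and positively
homogeneous of degree one, and $\{\eta\mid H(x,\eta)=1\}$ is the ellipsoid
$g^{-1}(\rd t+\eta,\rd t+\eta)=0$. The covector $\xi(z):=H(z)\,\rd t+\eta$
is lightlike and future-directed. Differentiating the polynomial at its
positive root gives
\begin{equation}\label{eq:gap}
2g^{-1}(\xi(z),\rd t)=g^{-1}(\rd t,\rd t)\,\big(H(x,\eta)+H(x,-\eta)\big).
\end{equation}

Let $\Phi_t$ be the Hamiltonian flow of $H$, given by
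$\dot x=\partial_\eta H$ and $\dot\eta=-\partial_xH$. The future light cone
is a regular zero set both of $g^{-1}(\xi,\xi)$ and of $H-\tau$, so these
functions have the same bicharacteristics on it. Hence the lightlike geodesic
with covector $\xi(z)$ at $(0,x)$ is, up to parametrisation,
\begin{equation}\label{eq:geodesic}
t\mapsto(-t,\pi\Phi_tz),\quad\text{with covector }\xi(\Phi_tz).
\end{equation}
This identifies $\cN$ with $\mathrm T^*\Sigma\setminus0$, and the symplectic
structure of $\cN$ is the one so obtained~\cite[Prop.~2.1]{SZ}. The image
of~\eqref{eq:geodesic} under $\Xi_t$ is the geodesic of $\Phi_tz$. So $H$ and
$\Phi_t$ agree with those of Section~\ref{sec:results}.

\subsection{Parallel transport}

The Weitzenb\"ock connection is the unique connection for which
$D^2+\tr_g\nabla^2$ has order zero~\cite[Lem.~1.5.5]{BGP}. By uniqueness it
does not depend on $t$. Parallel transport
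$\cT_t(z):E_{\pi z}\to E_{\pi\Phi_tz}$ along~\eqref{eq:geodesic} therefore
satisfies $\cT_{t+t'}(z)=\cT_{t'}(\Phi_tz)\cT_t(z)$. For $z\in\gamma$ we have
$\cT_T(z)=\cT_\gamma$.

\begin{lemma}\label{lem:parallel}
With $\xi=\xi(z)$, the endomorphism
\[
\Pi(z):=\frac{c(\xi)\,c(\rd t)}{2g^{-1}(\xi,\rd t)}
\]
is a projection onto $\ker c(\xi)$ and has trace $\rk E/2$. Moreover,
\begin{equation}\label{eq:parallel}
c(\xi(\Phi_tz))\,\cT_t(z)=\cT_t(z)\,c(\xi(z)),
\quad\text{and hence}\quad
\Pi(\Phi_tz)\,\cT_t(z)\,\Pi(z)=\cT_t(z)\,\Pi(z).
\end{equation}
\end{lemma}

\begin{proof}
As $c(\xi)^2=0$, the range of $\Pi$ lies in $\ker c(\xi)$. The relation
$c(\xi)c(\rd t)+c(\rd t)c(\xi)=2g^{-1}(\xi,\rd t)$ shows that $\Pi$ is the
identity on $\ker c(\xi)$. Taking its trace gives $\tr\Pi=\rk E/2$.

Up to terms of order zero, $D=-\ri c^a\nabla_a$ and $D^2=-\nabla^b\nabla_b$.
Commuting two covariant derivatives lowers the order by two. So, up to terms
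of order one,
\[
0=[D^2,D]=2\ri\,(\nabla^bc^a)\,\nabla_b\nabla_a .
\]
Therefore $(\nabla^bc^a)\xi_a\xi_b=0$ for every $\xi$. This says that
$c(\xi)$ is parallel along a geodesic with covector $\xi$, which
is~\eqref{eq:parallel}.
\end{proof}

\section{Trace formula}\label{sec:trace}

For $\chi\in C_{\mathrm c}^\infty(\R)$ and $\lambda\in\R$ consider the
smoothing operator
\[
B_\chi:=\int\chi(t)\,\re^{\ri\lambda t}\,U_t\,\rd t=\hat\chi(L-\lambda).
\]
Then $B_{\chi*\chi'}=B_\chi B_{\chi'}$, and
$\chi(t)\Tr U_t=(2\pi)^{-1}\int\re^{-\ri\lambda t}\Tr B_\chi\,\rd\lambda$.
Consequently, if $\chi=1$ near $T$, an expansion
\begin{equation}\label{eq:dictionary}
\Tr B_\chi\sim2\pi\,\re^{\ri\lambda T}\sum_{k\ge0}A_k^\pm|\lambda|^{m-1-k},
\qquad\lambda\to\pm\infty,
\end{equation}
implies $\Tr U_t\sim\sum_{\pm,k}A^\pm_k\,\mu_{m-k}(\pm(t-T))$ near $T$. By
Borel summation, $\Tr U_t$ is then of the form
$\int\re^{-\ri(t-T)\tau}a(\tau)\,\rd\tau$ near $T$, modulo $C^\infty$, with a
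symbol $a$ of order $m-1$. In other words, it is of class $I^{m-3/4}$.

\subsection{Time evolution operator for short times}

Let $K$ be a compact subset of a coordinate patch of $\Sigma$ over which $E$
is trivialised, and let $W$ be a relatively compact neighbourhood of $K$ in
the patch. For small $|t|$, $x\in W$ and $\eta\ne0$, the method of
characteristics solves
\[
\partial_tS+H(x,\partial_xS)=0,\qquad S(0,x,\eta)=x\cdot\eta.
\]
The solution is homogeneous of degree one in $\eta$, and
$x\mapsto\partial_\eta S$ is inverse to $y\mapsto\pi\Phi_t(y,\eta)$. For $y$
near $K$,
\begin{equation}\label{eq:generating}
\Phi_t(y,\eta)=(x,\eta')\iff
y=\partial_\eta S(t,x,\eta),\quad\eta'=\partial_xS(t,x,\eta).
\end{equation}
In the coordinates $(t,x)$ put
$\varrho(z):=\sqrt{|\det g|}\;g^{-1}(\xi(z),\rd t)>0$. Integral kernels refer
to Lebesgue measure in their second variable.

\begin{lemma}\label{lem:short}
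There is $\delta>0$ such that, for
$\chi\in C_{\mathrm c}^\infty(-\delta,\delta)$ and $\lambda\to\pm\infty$,
\begin{equation}\label{eq:kernel}
B_\chi(x,y)=\Big(\frac{|\lambda|}{2\pi}\Big)^n\iint
\re^{\ri\lambda(t+S(t,x,\eta)-y\cdot\eta)}\,\chi(t)\,a(t,x,\eta;\lambda)\,
\rd t\,\rd\eta+O(|\lambda|^{-\infty})
\end{equation}
uniformly in $x\in\Sigma$ and $y\in K$. The amplitude vanishes for $(x,\eta)$
outside a fixed compact subset of $W\times(\R^n\setminus0)$, and
$a\sim\sum_{k\ge0}|\lambda|^{-k}a_k^\pm$ with all derivatives. If
$z=(y,\eta)\in\cN_1$, $y\in K$ and $x=\pi\Phi_tz$, then
\begin{equation}\label{eq:amplitude}
a_0^\pm(t,x,\eta)=\Big(\frac{\varrho(z)}{\varrho(\Phi_tz)}\,
\det\partial_x\partial_\eta S\Big)^{1/2}\,\cT_t(z)\,\Pi(z).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Formal solutions.} The phases
$\varphi^\pm(t,x,\eta):=\pm S(-t,x,\pm\eta)$ have lightlike differentials on
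$M$. Hence
\[
\re^{-\ri\varphi^\pm}D^2(\re^{\ri\varphi^\pm}b)=-\ri Y^\pm b+D^2b,\qquad
Y^\pm:=2\nabla_{\grad\varphi^\pm}+\Div\grad\varphi^\pm .
\]
Choose $\kappa\in C_{\mathrm c}^\infty(W)$ equal to $1$ near $K$. Starting
from $b_0^\pm=0$, we define matrices $b_k^\pm(t,x,\eta)$, homogeneous of
degree $-k$ in $\eta$, by the linear ordinary differential equations
\[
Y^\pm b_{k+1}^\pm=-\ri D^2b_k^\pm,\qquad b^\pm_{k+1}|_{t=0}=\pm\beta_{k+1}.
\]
The initial value $\beta_{k+1}$ is fixed by requiring that, at $t=0$,
\begin{equation}\label{eq:initial}
\sum_\pm\big(c(\rd\varphi^\pm)\,b^\pm_{k+1}+Db_k^\pm\big)
=\begin{cases}\kappa I,&k=0,\\0,&k\ge1.\end{cases}
\end{equation}
This is possible because the coefficient of $\beta_{k+1}$ is the invertible
matrix $(H(x,\eta)+H(x,-\eta))\,c(\rd t)$. For $|t|<\delta$ with $\delta$
small, all $b_k^\pm$ have their $x$-support in one compact subset of $W$. Let
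$b^\pm\sim\sum_kb_k^\pm$ be Borel sums vanishing near $\eta=0$, and put
$e^\pm:=c(\rd\varphi^\pm)b^\pm+Db^\pm$. Then
$\re^{\ri\varphi^\pm}e^\pm=D(\re^{\ri\varphi^\pm}b^\pm)$.

\emph{Comparison with the true evolution.} For $f$ supported where
$\kappa=1$, put
\[
V_tf(x):=(2\pi)^{-n}\sum_\pm\int\re^{\ri\varphi^\pm(t,x,\eta)}\,
e^\pm(t,x,\eta)\,\hat f(\eta)\,\rd\eta .
\]
By the transport equations and~\eqref{eq:DL}, the operator
$R_t:=(-\ri\partial_t-L)V_t$ has a kernel that is smooth in $(t,x,y)$.
By~\eqref{eq:initial}, $V_0-I$ has a smooth kernel. Hence so has
\[
V_t-U_{-t}=\re^{\ri tL}(V_0-I)+\ri\int_0^t\re^{\ri(t-t')L}R_{t'}\,\rd t'.
\]
Replacing $U_t$ by $V_{-t}$ thus changes $B_\chi(x,y)$ by
$O(|\lambda|^{-\infty})$.

\emph{Localisation in $\eta$.} The two resulting integrals have the phases
$\lambda t\pm S(t,x,\pm\eta)-y\cdot\eta$. Their $t$-derivatives are
$\lambda\mp H(x,\partial_xS(t,x,\pm\eta))$. These are comparable in size to
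$|\lambda|+|\eta|$, unless $\pm\lambda>0$ and
$C^{-1}\le|\eta/\lambda|\le C$ for a large constant $C$. The higher
$t$-derivatives are $O(|\eta|)$. Integrating by parts in $t$, we may keep only
the term with $\pm\lambda>0$ and insert a factor $\psi(\eta/\lambda)$, where
$\psi\in C_{\mathrm c}^\infty(\R^n\setminus0)$ equals $1$ on that annulus.
The substitution $\eta\to\lambda\eta$ now gives~\eqref{eq:kernel} for both
signs, with $a=\psi(\eta)\,e^\pm(-t,x,\lambda\eta)$.

\emph{The leading amplitude.} Let $z$ and $x$ be as in the statement.
By~\eqref{eq:gap},
\[
\beta_1(y,\pm\eta)=\frac{c(\rd t)}{2g^{-1}(\xi(z),\rd t)}.
\]
At $(-t,x,\pm\eta)$ we have $\rd\varphi^\pm=\pm\xi(\Phi_tz)$ and
$b_1^\pm=\pm h\,\cT_t(z)\beta_1$. Here the scalar $h$ equals $1$ at $t=0$
and solves $\Div(h^2\grad\varphi^\pm)=0$. This continuity equation says that
the rays preserve the measure $h^2\varrho\,\rd x$. So
$h^2\varrho(\Phi_tz)=\varrho(z)\det(\partial y/\partial x)$, where
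$y=\partial_\eta S$. Finally,
$a_0^\pm=c(\rd\varphi^\pm)b_1^\pm=h\,\cT_t(z)\Pi(z)$ by~\eqref{eq:parallel}.
\end{proof}

\subsection{The trace at an arbitrary time}\label{sec:master}

Cover $\Sigma$ by the interiors of finitely many sets $K$ as above, and take
one $\delta$ for all of them. Given $T\in\R$, fix an integer $J$ with
$|T|/J<\delta$. Choose
$\chi_0,\dots,\chi_{J-1}\in C_{\mathrm c}^\infty(-\delta,\delta)$ supported
close to $T/J$, such that
\[
\chi:=\chi_0*\dots*\chi_{J-1}=1\quad\text{near }T.
\]
It suffices to take $\chi_0=1$ near $T/J$, and the other factors much
narrower and of integral one. Then, with indices modulo $J$,
\[
\Tr B_\chi=\int_{\Sigma^J}\tr\big(B_{\chi_{J-1}}(x_0,x_{J-1})\cdots
B_{\chi_0}(x_1,x_0)\big).
\]
We insert a fine partition of unity $\{\omega\}$ on $\Sigma^J$ and apply
Lemma~\ref{lem:short} to each factor. Up to $O(|\lambda|^{-\infty})$, the
trace becomes a finite sum of integrals
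\begin{gather}
\Big(\frac{|\lambda|}{2\pi}\Big)^{nJ}\int\re^{\ri\lambda\Psi}\,\omega(x)\,
\tr\big(a^{(J-1)}\cdots a^{(0)}\big)\prod_j\chi_j(t_j)\,
\rd t_j\,\rd x_j\,\rd\eta_j,\label{eq:master}\\
\Psi:=\sum_j\big(t_j+S(t_j,x_{j+1},\eta_j)-x_j\cdot\eta_j\big),\qquad
a^{(j)}:=a(t_j,x_{j+1},\eta_j;\lambda).\notag
\end{gather}
The $j$-th summand and the $j$-th amplitude are written in any one of the
patches whose set $K$ contains $x_j$ for all $x\in\supp\omega$.

Put $z_j:=(x_j,\eta_j)$. Stationarity of $\Psi$ in $\eta_j$, $x_{j+1}$ and
$t_j$ means $x_j=\partial_\eta S$, $\eta_{j+1}=\rd_xS$ and
$H(x_{j+1},\rd_xS)=1$, respectively. By~\eqref{eq:generating}, the critical
points are given by
\begin{equation}\label{eq:critical}
z_{j+1}=\Phi_{t_j}z_j,\qquad H(z_j)=1\qquad(j\in\Z/J\Z).
\end{equation}
They are the orbits in $\cN_1$ that close up at time $\sum_jt_j$, with $J$
marked points.

\begin{proof}[Proof of Proposition~\ref{prop:poisson}]
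The set $\{0\}\cup\cP\cup(-\cP)$ is closed because $\cN_1$ is compact. If $T$
lies outside it and the supports of the $\chi_j$ are small,
then~\eqref{eq:critical} has no solution with $t_j\in\supp\chi_j$. So
$\Tr B_\chi=O(|\lambda|^{-\infty})$, and $\chi\Tr U_t$ is smooth.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Singularity of $\Tr U_t$ at $t=0$}

Take $J=1$ in~\eqref{eq:master}, with any
$\chi\in C_{\mathrm c}^\infty(-\delta,\delta)$. By the Hamilton-Jacobi
equation,
\[
\Psi=t\,\big(1-G(t,x,\eta)\big),\qquad
G(t,x,\eta):=\int_0^1H\big(x,\partial_xS(ut,x,\eta)\big)\,\rd u.
\]
The function $G$ is positive and homogeneous of degree one in $\eta$, and it
equals $H$ at $t=0$. Substitute $\eta=r\nu/G(t,x,\nu)$ with $r>0$ and
$|\nu|=1$. Then $\rd\eta=r^{n-1}G(t,x,\nu)^{-n}\,\rd r\,\rd\nu$, and the
phase is $t(1-r)$. We apply~\eqref{eq:sp} in $(t,r)$ at the point $(0,1)$.
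There $a_0^\pm=\Pi$ has trace $\rk E/2$. Since
$\int H(x,\nu)^{-n}\,\rd\nu=n\int_{H(x,\eta)\le1}\rd\eta$, we obtain a
complete expansion
\begin{equation}\label{eq:zero}
\Tr B_\chi\sim\Big(\frac{|\lambda|}{2\pi}\Big)^{n-1}
\Big(\chi(0)\,\frac{\rk E}2\,n\vol(\cN_{H\le1})
+\sum_{k\ge1}C_k^\pm|\lambda|^{-k}\Big).
\end{equation}
This is~\eqref{eq:dictionary} with $m=n=d-1$, and it proves
Theorem~\ref{thm:zero} at $T=0$.

\subsection{Singularity of $\Tr U_t$ at a non-degenerate period}

We prove Theorem~\ref{thm:T}. Let $\Gamma\subset\cN_1$ be the union of the
orbits $\gamma$. The period $T$ is isolated in $\cP$. Indeed, by compactness
an orbit with period close to $T$ passes close to some $\gamma$. It gives a
fixed point of the Poincar\'e map of $\gamma$, and so coincides with $\gamma$
by non-degeneracy. We may therefore assume that $\supp\chi_j\subset(0,\delta)$
and that every critical point has $z_0\in\Gamma$ and $\sum_jt_j=T$.

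\paragraph{Step 1: adapted coordinates.}
Write $\gamma(s)=(x(s),\eta(s))$ with $s\in\R/T_\gamma^\#\Z$. Euler's identity
gives $\eta(\dot x)=H=1$, so the hyperplanes $\ker\eta(s)$ are transverse to
$\dot x(s)$. As $\Sigma$ is orientable, they form an orientable bundle over a
circle. Hence they have a periodic frame $f_1(s),\dots,f_{n-1}(s)$. For any
Riemannian metric on $\Sigma$, the map
\[
(s,v)\mapsto\exp_{x(s)}\Big(\sum_iv^if_i(s)\Big)
\]
is a local diffeomorphism near $v=0$. Let $(p,\theta)$ be the coordinates dual
to $(s,v)$. Then $\gamma(s)=(s,0;1,0)$. Hamilton's equations along $\gamma$
and homogeneity give, for $p>0$,
\begin{equation}\label{eq:H}
H(s,v;p,\theta)=p+O(|v|^2+|\theta|^2).
\end{equation}
So the linearised flow along $\gamma$ is the direct sum of the identity in
$(s,p)$ and a linear Hamiltonian flow $P_t$ in $(v,\theta)$. We have
\begin{equation}\label{eq:maslov}
P_\gamma=P_T,\qquad\km(\gamma):=\CZ\big((P_t)_{0\le t\le T}\big),
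\end{equation}
where $\CZ$ is the Conley-Zehnder index recalled in Appendix~\ref{app}. Moving
the starting point along $\gamma$ conjugates $P_\gamma$ and $\cT_\gamma$ and
deforms the path continuously. It therefore changes none of the quantities in
Theorem~\ref{thm:T}. For $n=1$ we have $\det(I-P_\gamma)=1$ and
$\km(\gamma)=0$.

For each $\gamma$ we cover the circle $\{v=0\}$ by finitely many patches of
these coordinates, and include them among those of Section~\ref{sec:master}
before choosing $\delta$ and $J$. By~\eqref{eq:H}, the flow preserves
$\{v=\theta=0\}$ and acts there by translation of $s$.
So~\eqref{eq:generating} and $S=\eta\cdot\partial_\eta S$ give, in these
patches,
\begin{equation}\label{eq:S}
S(t;s,v;p,\theta)=p\,(s-t)+O(|v|^2+|\theta|^2).
\end{equation}

\paragraph{Step 2: separating the orbits.}
\emph{If $\delta$ is small, then $(z,t)\mapsto(\pi z,\pi\Phi_tz)$ is injective
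on $\Gamma\times(0,\delta)$.} Suppose otherwise. Then there are
$(z_k,t_k)\ne(z_k',t_k')$ with the same image, such that $t_k,t_k'\to0$,
$z_k\to z$ and $z_k'\to z'$. We have $\pi z=\pi z'$. The directions of the
common chords show that $\partial_\eta H(z)$ and $\partial_\eta H(z')$ are
positively proportional. These vectors are outer normals of the ellipsoid
$\{H(\pi z,\cdot)=1\}$, so $z=z'$. But $\pi|_\Gamma$ is an immersion, hence
injective near $z$. For large $k$ this forces $z_k=z_k'$ and then $t_k=t_k'$,
a contradiction.

We take $\delta$ this small. The solutions of~\eqref{eq:critical} with
$t_j\in\supp\chi_j$ then form a compact set that projects injectively to
$\Sigma^J$. For a fine enough partition of unity, the critical points of each
integral~\eqref{eq:master}, if there are any, therefore lie close to a single
one, on a single orbit $\gamma$. In that integral we use the coordinates of
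Step~1 for all factors:
\[
x_j=(s_j,v_j),\qquad\eta_j=(p_j,\theta_j),\qquad s_J=s_0+T,\quad v_J=v_0.
\]

\paragraph{Step 3: stationary phase.}
The critical points are now given by
\[
t_j=s_{j+1}-s_j,\qquad p_j=1,\qquad v_j=\theta_j=0,
\]
and they are parametrised by $s=(s_0,\dots,s_{J-1})$. Outside a small
neighbourhood of this set the integral is $O(|\lambda|^{-\infty})$. Inside it
we treat $s$ as a parameter. By~\eqref{eq:S}, up to terms of third order at
the critical point,
\begin{equation}\label{eq:split}
\Psi=T+\sum_j(1-p_j)(t_j-s_{j+1}+s_j)+\cA,\qquad
\cA:=\sum_j\big(Q_j(v_{j+1},\theta_j)-v_j\cdot\theta_j\big).
\end{equation}
Here $Q_j(v,\theta)$ is the quadratic part of
$S(s_{j+1}-s_j;s_{j+1},v;1,\theta)$. Linearising~\eqref{eq:generating} shows
that $Q_j$ is the generating form of $P_{s_{j+1}}P_{s_j}^{-1}$, and that such
forms exist at all intermediate times as well. Also
$\det\partial_x\partial_\eta S=\det\partial_v\partial_\theta Q_j$ at the
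critical point.

The first sum in~\eqref{eq:split} consists of $J$ hyperbolic planes, each with
Hessian determinant $-1$ and signature $0$. So, by Lemma~\ref{lem:action}, the
Hessian in the $2nJ$ variables $(t,p,v,\theta)$ satisfies
\[
|\det\Psi''|=|\det(I-P_\gamma)|\prod_j\det\partial_v\partial_\theta Q_j,
\qquad\sgn\Psi''=-2\km(\gamma).
\]
In the product of the amplitudes~\eqref{eq:amplitude} the factors $\varrho$
cancel around the orbit. By~\eqref{eq:parallel} the matrix factors multiply to
$\cT_T(z_0)\Pi(z_0)$. The leading term of $\tr(a^{(J-1)}\cdots a^{(0)})$ is
thus
\[
\tr\big(\cT_\gamma|_{\ker c(\xi)}\big)
\prod_j(\det\partial_v\partial_\theta Q_j)^{1/2}.
\]
Now apply~\eqref{eq:sp}. The factor $(2\pi/|\lambda|)^{nJ}$ cancels the
prefactor in~\eqref{eq:master}, and the determinants of the $Q_j$ cancel as
well. After summation over the partition of unity, the remaining integral is
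\[
\int_0^{T_\gamma^\#}\Big(\int\prod_j\chi_j(s_{j+1}-s_j)\,
\rd s_1\cdots\rd s_{J-1}\Big)\rd s_0=T_\gamma^\#\,\chi(T)=T_\gamma^\# .
\]
Altogether, as $\lambda\to\pm\infty$,
\[
\Tr B_\chi\sim\re^{\ri\lambda T}\sum_\gamma\bigg(
\frac{T_\gamma^\#\,\re^{\mp\ri\pi\km(\gamma)/2}}{\sqrt{|\det(I-P_\gamma)|}}\,
\tr\big(\cT_\gamma|_{\ker c(\xi)}\big)
+\sum_{k\ge1}C^\pm_{\gamma,k}|\lambda|^{-k}\bigg).
\]
This is~\eqref{eq:dictionary} with $m=1$, and Theorem~\ref{thm:T} is proved.
\qed

\subsection{Clean periods}

It remains to prove the last assertion of Theorem~\ref{thm:zero} for a clean
period $T$. A component of dimension $k\le2n-1$ of the fixed point set gives a
manifold of critical points of $\Psi$ of dimension $k+J-1$. It is parametrised
by $z_0$ and the $t_j$ with $\sum_jt_j=T$.

A vector $(\dot z_j,\dot t_j)_j$ in the kernel of the Hessian solves the
linearisation of~\eqref{eq:critical}. Hence $\dot z_0\in\mathrm T\cN_1$ and
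$(I-\rd\Phi_T)\dot z_0=(\sum_j\dot t_j)X_H$, where $X_H$ is the Hamiltonian
vector field. The form $\eta\cdot\rd x$ is invariant under $\Phi_T$ and equals
$1$ on $X_H$. Applying it gives $\sum_j\dot t_j=0$. By cleanness the vector is
then tangent to the critical manifold.

So the Hessian is non-degenerate in the $2nJ-k+1$ transverse directions. In
particular there are no other critical points nearby, and by compactness none
at all once the supports of the $\chi_j$ are small. The critical value is
$\sum_jt_j=T$, because $S=\eta\cdot\partial_\eta S$. By~\eqref{eq:sp} each
component contributes an expansion~\eqref{eq:dictionary} with
$m=(k+1)/2\le d-1$. Hence $\Tr U_t$ is of class $I^{d-7/4}$ near $T$. \qed

\section{Proof of Weyl law}\label{sec:weyl}

We treat $\fN^+$; the argument for $\fN^-$ is the same. Choose
$\chi\in C_{\mathrm c}^\infty(-\delta,\delta)$ with $\chi(0)=1$,
$\hat\chi\ge0$ and $\hat\chi(0)>0$. A multiple of the convolution square of an
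even non-negative bump function will do. By~\eqref{eq:zero},
$\sum_l\hat\chi(\lambda_l-\lambda)=O((1+|\lambda|)^{n-1})$. So the same bound
holds for the number of eigenvalues in $[\lambda,\lambda+1]$.

Since $\hat\chi$ decreases rapidly and has integral $2\pi$,
\[
\Big|\mathbf 1_{[0,\Lambda]}(\lambda_l)
-\frac1{2\pi}\int_0^\Lambda\hat\chi(\lambda_l-\lambda)\,\rd\lambda\Big|
\le C(1+|\lambda_l|)^{-n-1}+C(1+|\lambda_l-\Lambda|)^{-n-1}.
\]
Summing over $l$ with the preceding bound, we get
\[
\fN^+(\Lambda)=\frac1{2\pi}\int_0^\Lambda\Tr B_\chi\,\rd\lambda
+O(\Lambda^{n-1}).
\]
Inserting~\eqref{eq:zero} proves Corollary~\ref{cor:weyl} for $n\ge2$.

For $n=1$ this gives the right leading term, but with the remainder
$O(\log\Lambda)$. We show that $\fN^+$ is in fact linear up to $O(1)$. Here
$\Sigma$ is a circle. By~\eqref{eq:DL}, the symbol of $L$ at $\rd x$ has just
the two eigenvalues $\pm H(x,\pm\rd x)$. Let $\Pi_\pm$ be its orthogonal
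eigenprojections and put $L_0:=\Pi_+L\Pi_++\Pi_-L\Pi_-$. Then $L-L_0$ has
order zero; let $C$ be its norm.

Each block of $L_0$ has a scalar non-vanishing symbol. In a suitable
coordinate $s\in\R/T_\pm\Z$ it is $-\ri\partial_s$ plus a term of order zero.
Conjugation by $\re^{2\pi\ri s/T_\pm}$ shifts the block by $2\pi/T_\pm$, so
its spectrum is periodic. The counting function of $L_0$ is therefore linear
up to $O(1)$. By the min-max principle for $(L-\Lambda/2)^2$ and
$(L_0-\Lambda/2)^2$, the number $\fN^+(\Lambda)$ lies between the numbers of
eigenvalues of $L_0$ in $[C,\Lambda-C]$ and in $[-C,\Lambda+C]$. This
completes the proofs of Corollary~\ref{cor:weyl} and
Theorem~\ref{thm:spectrum}. \qed

\section{Literature}\label{sec:literature}

The \emph{trace formula} goes back to \textsc{Gutzwiller}~\cite{Gutzwiller}.
It was proved on closed manifolds by \textsc{Colin de
Verdi\`ere}~\cite{CdV73}, \textsc{Chazarain}~\cite{Chazarain}, and
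\textsc{Duistermaat} and \textsc{Guillemin}~\cite{DG}. Holonomy terms for
Dirac operators appear in the work of \textsc{Bolte} and
\textsc{Keppeler}~\cite{BK} and of \textsc{Sandoval}~\cite{Sandoval}. The
formulation on stationary spacetimes is due to \textsc{Strohmaier} and
\textsc{Zelditch}~\cite{SZ}. \textsc{Islam}~\cite{IslamThesis,Islam} extended
it to Dirac-type operators, and the use of the Weitzenb\"ock connection of
$D^2$ is taken from there. His proof rests on Feynman parametrices for
bundles, constructed with Strohmaier~\cite{IS} after \textsc{Duistermaat} and
\textsc{H\"ormander}~\cite{DH}. Those results are neither used nor reproved
here.

The closest predecessor of our \emph{method} is the work of \textsc{Colin de
Verdi\`ere}~\cite{CdV73,CdV07}. The idea of composing short-time kernels and
applying stationary phase on closed polygons is his. The proof
in~\cite{CdV07} already avoids the global calculus of Fourier integral
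operators. It concerns the scalar Laplacian, and uses the Schr\"odinger
equation and the metaplectic representation. Another proof of this kind, for
scalar Hamiltonians on $\R^n$, was given by \textsc{Combescure},
\textsc{Ralston} and \textsc{Robert}~\cite{CRR} with coherent states and
complex phases. Neither applies as it stands to $L$, whose symbol is not
scalar and whose square is in general not of Laplace type.

Lemma~\ref{lem:short} adapts the construction of \textsc{Lax}~\cite{Lax}. The
treatment of $t=0$ and the Tauberian argument follow
\textsc{H\"ormander}~\cite{Hoermander68}. The discrete action $\cA$ is that of
\textsc{Chaperon}~\cite{Chaperon}. Its determinant is a version of Hill's
formula~\cite{BT}, and \textsc{Robbin} and \textsc{Salamon}~\cite{RS96}
related the signatures of such forms to Maslov indices. That the index in the
trace formula is the Conley-Zehnder index was shown by
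\textsc{Meinrenken}~\cite{Meinrenken}. Lemma~\ref{lem:action} is therefore not
claimed to be new, and it is proved here to keep the argument self-contained.

\appendix
\section{Discrete action and Maslov index}\label{app}

Let $P_t$, $0\le t\le T$, be the flow on $\R^{2k}\ni w=(v,\theta)$ of a smooth
family of quadratic Hamiltonians $q_t$, with $P_0=I$ and $\det(I-P_T)\ne0$. A
time $t$ with $\ker(I-P_t)\ne0$ is a \emph{crossing}. It is \emph{regular} if
$q_t$ is non-degenerate on this kernel. We use the description of the
Conley-Zehnder index by crossings~\cite{RS93} (see also~\cite{Gutt}). The
index is constant under deformations with $\det(I-P_T)\ne0$. After an
arbitrarily small deformation all crossings are regular. They are then finite
in number, and
\begin{equation}\label{eq:CZ}
\CZ(P)=\frac12\sgn q_0+\sum_{0<t<T}\sgn\big(q_t|_{\ker(I-P_t)}\big).
\end{equation}

Let $0=s_0<\dots<s_J=T$. Suppose that, for $s_j\le t\le s_{j+1}$, the block
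$\partial v'/\partial v$ of the map
$P_tP_{s_j}^{-1}:(v,\theta)\mapsto(v',\theta')$ is invertible. Equivalently,
this map has a quadratic \emph{generating form} $Q_j^t(v',\theta)$, which
satisfies
\begin{equation}\label{eq:Q}
v=\partial_\theta Q_j^t,\qquad\theta'=\partial_{v'}Q_j^t,\qquad
\partial_tQ_j^t=-q_t(v',\theta'),\qquad Q_j^{s_j}=v'\cdot\theta.
\end{equation}
Put $Q_j:=Q_j^{s_{j+1}}$ and, with $w_J=w_0$,
\[
\cA(w_0,\dots,w_{J-1}):=\sum_j\big(Q_j(v_{j+1},\theta_j)-v_j\cdot\theta_j\big).
\]

\begin{lemma}\label{lem:action}
$|\det\cA''|=|\det(I-P_T)|\prod_j|\det\partial_{v'}\partial_\theta Q_j|$ and
$\sgn\cA=-2\CZ(P)$.
\end{lemma}

\begin{proof}
Put $M_j:=P_{s_{j+1}}P_{s_j}^{-1}$. The pair
\[
(\partial_{\theta_j}\cA,\partial_{v_{j+1}}\cA)
=\big(\partial_\theta Q_j(v_{j+1},\theta_j)-v_j,\;
\partial_{v'}Q_j(v_{j+1},\theta_j)-\theta_{j+1}\big)
\]
is linear in $(w_j,w_{j+1})$ and vanishes when $w_{j+1}=M_jw_j$. So it equals
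$N_j(w_{j+1}-M_jw_j)$, where $N_j$ is its derivative in $w_{j+1}$. This matrix
is block triangular, with diagonal blocks $\partial_{v'}\partial_\theta Q_j$
and $-I$. The cyclic map $(w_j)_j\mapsto(w_{j+1}-M_jw_j)_j$ has determinant
$\pm\det(I-P_T)$, as one sees by taking $w_0$ and its first $J-1$ components
as new variables. This proves the first identity.

In particular $\cA$ is non-degenerate. Neither side of the second identity
changes under a small deformation, so we may assume that all crossings are
regular. For $s_j\le t\le s_{j+1}$, let $\cA_t$ be the discrete action of the
path stopped at time $t$. That is, we replace $Q_j$ by $Q_j^t$ and every later
form by $v'\cdot\theta$. The family $\cA_t$ is continuous and piecewise
smooth, and $\cA_T=\cA$.

By the first paragraph, the kernel of $\cA_t$ consists of the closed orbits of
the stopped flow. These satisfy $w_{j+1}=\dots=w_J=w_0$ and are parametrised
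by $w_0\in\ker(I-P_t)$. By~\eqref{eq:Q}, both one-sided derivatives
$\partial_t\cA_t$ equal $-q_t(w_0)$ on this kernel. So $\sgn\cA_t$ is constant
between crossings, and it jumps by $-2\sgn(q_t|_{\ker(I-P_t)})$ across a
crossing $t>0$.

The form $\cA_0=\sum_j(v_{j+1}-v_j)\cdot\theta_j$ is odd in $\theta$ and so
has signature zero. Hence $\sgn\cA_t=-\sgn q_0$ for small $t>0$. Adding the
jumps and comparing with~\eqref{eq:CZ} gives $\sgn\cA=-2\CZ(P)$.
\end{proof}

\end{document}
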